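\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{mathpazo}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\VMHS}{VMHS}
\newcommand{\LSH}{\operatorname{LS}^{\mathrm{Hdg}}}
\newcommand{\Z}{\mathbb{Z}}
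\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Cg}{\mathcal{C}_g}
\newcommand{\Pg}{\Pic^1_{\Cg/\Mg}}
\newcommand{\sltwo}{\mathfrak{sl}_2(\R)}

\title[Hodge theoretic fundamental groups of universal curves]{On Hodge theoretic fundamental groups of universal curves: an elementary proof of a theorem of Xu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu proved that the sequence of Hodge theoretic fundamental groups of the universal curve $\Cg\to\Mg$ fails to be left exact at some curve of each genus $g\geq 2$, and that for $g\geq 3$ neither this sequence nor the one of $\Pg\to\Mg$ splits. We give short elementary proofs of both statements. The first comes down to the growth of a trace under a Dehn twist. The second comes down to the fact that the Weierstrass points of $y^2=x^{2g+1}-x$ have no automorphism-invariant partition into two sets of odd size, and the argument also covers $g=2$.
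\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note gives a new proof of the main theorem of \cite{Xu25}, whose setting we first recall. For a smooth connected complex variety or Deligne--Mumford stack $X$, let $\VMHS(X)$ be the category of admissible graded-polarizable $\Q$-variations of mixed Hodge structure on $X$ whose monodromy preserves a lattice. Let $\LSH(X)$ be the category of subquotients of their underlying local systems. Taking the fiber at a base point makes both into neutral Tannakian categories over $\Q$.

\begin{definition}[\cite{Xu25}]
The \textit{Hodge theoretic fundamental group} of $X$ is the Tannakian group $\G(X):=\pi_1(\VMHS(X))$.
\end{definition}

A smooth projective morphism $X\to B$ with connected fibers $X_b$ gives homomorphisms
\[
\pi_1(\LSH(X_b))\to \G(X)\to \G(B)\to 1.
\]
This sequence is exact \cite[Theorem 1.4]{Xu25}, although we will not need to know it. The main theorem of \cite{Xu25} concerns its left exactness and its splitting for two families over $\Mg$: the universal curve $f\colon\Cg\to\Mg$ and its degree $1$ Picard variety $p\colon \Pg\to\Mg$.

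\begin{theorem}[{cf.\ \cite[Theorem 1.5]{Xu25}}]\label{thm:main}
Let $g\geq 2$.
\begin{enumerate}
\item There is a curve $C$ of genus $g$ for which $\pi_1(\LSH(C))\to\G(\Cg)$ is not injective (see Theorem \ref{thm:inj}).
\item Neither $\G(\Cg)\to\G(\Mg)$ nor $\G(\Pg)\to\G(\Mg)$ has a section (see Theorem \ref{thm:split}).
\end{enumerate}
\end{theorem}

In \cite{Xu25}, part (2) assumes $g\geq3$, and it is also proved over open subsets of $\Mg$. We recover that variant too, for all $g\geq 2$, in Corollary \ref{cor:open}. The Appendix is used only for this corollary.

Xu proves part (1) by adapting an argument of Lam \cite{Lam22}. The uniformizing local system of an arithmetic curve is deformed isomonodromically, a Higgs bundle computation shows that it would remain uniformizing, and this contradicts Takeuchi's finiteness theorem for arithmetic Fuchsian groups \cite{Tak83}. Xu also points out that for large $g$ one may quote Landesman--Litt \cite{LL24} instead. We keep Xu's idea of testing on such a local system, but we do not deform it. For a standard pair of loops $a,b$ on $C$, the elements $ab^k$ are all conjugate in $\pi_1(\Cg)$, whereas their traces on the local system are unbounded. That is the whole obstruction.

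Xu deduces part (2) from the non-splitting of \'etale fundamental groups at the generic point of $\Mg$. This is a theorem of Hain \cite{Hai11}, proved by weighted completion, and, in the abelianized form needed for $\Pic^1$, of Li--Litt--Salter--Srinivasan \cite{LLSS23}, proved by following an obstruction class to the boundary of $\Mg$. We use neither result. We show directly that a section would split the Birman sequence with kernel reduced to $H_1(C,\mathbb{F}_2)$, and that the automorphisms of a single hyperelliptic curve forbid this.

The proofs rely only on textbook facts about Tannakian categories, Fuchsian groups and moduli of curves. Ideas borrowed from elsewhere are credited in the remarks that close each section.

\section{Topological and Hodge theoretic fundamental groups}\label{sec:prelim}
The purpose of this section is to fix notation and to pass from the groups $\G(X)$ to ordinary fundamental groups. Stacks are regarded as orbifolds, and $\pi_1(X)$ is the topological (orbifold) fundamental group. Parallel transport identifies the groups $\G(X)$ at different base points, compatibly with morphisms, so the existence of a section does not depend on the base point.

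Let $C$ be a smooth projective curve of genus $g\geq2$, with universal cover the upper half-plane $\HH$. Put
\[
\Pi:=\pi_1(C)=\Big\langle a_1,b_1,\dots,a_g,b_g \;\Big|\; \prod_i[a_i,b_i]\Big\rangle,\qquad
\Gamma:=\pi_1(\Cg),\qquad \Mod_g:=\pi_1(\Mg).
\]
We use three standard facts.
\begin{enumerate}[(a)]
\item The homotopy sequence of $f$ is the Birman sequence $1\to\Pi\to\Gamma\to\Mod_g\to1$. Here $\Gamma$ is the mapping class group of the pointed surface, and its conjugation action on $\Pi$ is its natural action on loops \cite[Section 4.2]{FM12}.
\item The isotropy group $\Aut(C)$ of $[C]\in\Mg$ is a subgroup of $\Mod_g$. The preimage in $\Gamma$ of a subgroup $A\subset \Aut(C)$ is $\pi_1([C/A])$, the group of all lifts to $\HH$ of elements of $A$.
\item The Abel--Jacobi map $\Cg\to\Pg$ identifies $\pi_1(\Pg)$ with $\Gamma/[\Pi,\Pi]$. Indeed, it is a map of fiber bundles over the aspherical orbifold $\Mg$, and on fibers it induces $\Pi\to\Pi^{\mathrm{ab}}$.
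\end{enumerate}

For injectivity we need only the following criterion.

\begin{proposition}[{\cite[Proposition 2.21(b)]{DM82}}]\label{prop:DM}
A homomorphism $\mathcal{F}\to\G$ of affine group schemes over a field is injective (that is, a closed immersion) if and only if each finite-dimensional representation of $\mathcal F$ is a subquotient of the restriction of a finite-dimensional representation of $\G$.
\end{proposition}

For splitting we need only local systems with finite monodromy.

\begin{lemma}\label{lem:finite}
Let $u\colon X\to B$ be a morphism such that $u_*\colon\G(X)\to\G(B)$ has a section $s$. Given a commutative square of groups
\[
\begin{tikzcd}
\pi_1(X) \arrow[r,"q"] \arrow[d,"u_*"'] & F \arrow[d,"r"]\\
\pi_1(B) \arrow[r,"\bar q"] & \bar F
\end{tikzcd}
\]
with $F$ and $\bar F$ finite, there is a homomorphism $\ell\colon\pi_1(B)\to F$ with $r\circ\ell=\bar q$.
\end{lemma}
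\begin{proof}
Monodromy acts by tensor automorphisms of the fiber functor, which gives a homomorphism $m_X\colon\pi_1(X)\to\G(X)(\Q)$. A $\Q$-representation of $F$ preserves a lattice and a positive definite form, so through $q$ it defines an object of $\VMHS(X)$ of type $(0,0)$. This tensor functor is dual to a homomorphism $Q\colon\G(X)\to F$ with $Q\circ m_X=q$. In the same way we get $\bar Q\colon \G(B)\to\bar F$ with $\bar Q\circ m_B=\bar q$. We have $r\circ Q=\bar Q\circ u_*$, because both sides are dual to the same functor $\Rep_\Q(\bar F)\to\VMHS(X)$. Now take $\ell:=Q\circ s\circ m_B$.
\end{proof}

\begin{remark}
Passing to finite monodromy is also Xu's first step \cite[Section 6]{Xu25}. Lemma \ref{lem:finite} is the formal part of Andr\'e's observation that the component group of $\G(X)$ is the \'etale fundamental group \cite[Corollary C.14]{And21}.
\end{remark}

\section{Failure of injectivity}\label{sec:inj}
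In this section we prove part (1) of Theorem \ref{thm:main} with explicit curves. Let $D$ be the genus $2$ curve $y^2=x^6-1$. Since $\pi_1(D)$ surjects onto $\Z/(g-1)$, it has connected \'etale covers of degree $g-1$, and these have genus $g$.

\begin{theorem}\label{thm:inj}
Let $g\geq 2$ and let $C\to D$ be a connected \'etale cover of degree $g-1$. Then $\pi_1(\LSH(C))\to\G(\Cg)$ is not injective.
\end{theorem}

Uniformization embeds $\Pi$ in $\PSL_2(\R)$, so $\Pi$ acts on $\sltwo$ by conjugation. We show that this representation never comes from $\Gamma$, and then that for $D$ it comes from an object of $\VMHS(D)$.

\begin{lemma}\label{lem:trace}
For any curve $C$ of genus $g\geq2$, the representation $\sltwo$ of $\Pi$ is not a subquotient of the restriction of a finite-dimensional real representation of $\Gamma$.
\end{lemma}
\begin{proof}
Put $a=a_1$ and $b=b_1$. A Dehn twist $\tau\in\Gamma$ along a curve parallel to $b$ satisfies $\tau a\tau^{-1}=ab$ and $\tau b\tau^{-1}=b$. The elements $ab^k=\tau^ka\tau^{-k}$, $k\in\Z$, therefore all have the same eigenvalues on a representation $E$ of $\Gamma$. Hence their traces on any subquotient of $E|_\Pi$ are bounded.

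Since $C$ is compact, $a$ and $b$ are hyperbolic in $\PSL_2(\R)$. In a suitable basis, $b$ lifts to $\operatorname{diag}(\lambda,\lambda^{-1})\in\SL_2(\R)$ with $\lambda>1$. Let $\alpha,\delta$ be the diagonal entries of a lift of $a$. They are not both zero, as $|\alpha+\delta|>2$. The trace of $ab^k$ on $\sltwo$ is
\[
(\alpha\lambda^k+\delta\lambda^{-k})^2-1,
\]
which is unbounded as $k$ ranges over $\Z$.
\end{proof}

\begin{lemma}\label{lem:vhs}
There is a polarized $\Z$-variation of Hodge structure $\mathbb V$ on $D$ whose real monodromy representation is $\sltwo$.
\end{lemma}
\begin{proof}
Let $L$ be the lattice with basis $e_1,e_2,e_3$ and Gram matrix
\[
\begin{pmatrix}1&-1&0\\-1&2&-3\\0&-3&6\end{pmatrix}.
\]
The leading principal minors are $1,1,-3$, so the signature is $(2,1)$. We may thus identify $L_\R$ with $\sltwo$ and its trace form, $\SO(L_\R)^\circ$ with $\PSL_2(\R)$, and one sheet of $\{(v,v)=-1\}$ with $\HH$. By the Gram matrix, the geodesics $e_i^\perp$ bound a triangle with angles $\pi/2,\pi/4,\pi/6$. The reflections in its sides preserve $L$, because all the numbers $2(e_i,e_j)/(e_i,e_i)$ are integers. So the triangle group $T\subset\PSL_2(\R)$, which consists of the even words in these reflections, preserves $L$. The orbifold $[\HH/T]$ is $\mathbb P^1$ with three cone points, of orders $2,4,6$.

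The map $x^6+x^{-6}\colon D\to\mathbb P^1$ is branched only over $-2$, $2$ and $\infty$, and all points of these fibers have ramification index $2$, $4$ and $6$ respectively. It is therefore an orbifold covering $D\to[\HH/T]$. Thus $D$ is uniformized by a subgroup of $T$, and $\pi_1(D)$ preserves $L$.

The tautological weight one variation on $\R^2$ over $\HH$ induces a $\PSL_2(\R)$-equivariant real variation of Hodge structure on $\sltwo\subset\operatorname{End}(\R^2)$, polarized by minus the trace form. Together with the lattice $L$, on which this form is integral, it descends to $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Admissibility is automatic on a compact curve, so the pullback of $\mathbb V_\Q$ to $C$ is an object of $\LSH(C)$. If the map were injective, Proposition \ref{prop:DM} would make it a subquotient of the restriction of a local system on $\Cg$. After tensoring with $\R$, this contradicts Lemma \ref{lem:trace}.
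\end{proof}

\begin{remark}
The use of \'etale covers of an arithmetic curve of genus $2$ follows \cite[Section 3]{Xu25}, and the arithmeticity of the $(2,4,6)$ triangle group is classical (see \cite{Tak77}). Lemma \ref{lem:trace} is a form of the classical fact that a Fuchsian representation has infinite mapping class group orbit. Dehn twists are used in \cite{BGMW22} to classify all finite orbits for $\SL_2(\C)$, and the link between finite orbits and extension to the total space is studied in \cite{EK24}.
\end{remark}

\section{Failure of splitting}\label{sec:split}
We turn to part (2) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:split}
For $g\geq2$, neither $\G(\Cg)\to\G(\Mg)$ nor $\G(\Pg)\to\G(\Mg)$ has a section.
\end{theorem}

Let $\Pi^2\subset\Pi$ be the subgroup generated by all squares. It is normal in $\Gamma$ and contains $[\Pi,\Pi]$, and $\Pi/\Pi^2=H_1(C,\mathbb F_2)$. The first lemma reduces the theorem to a statement about the discrete group $\Gamma/\Pi^2$.

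\begin{lemma}\label{lem:discrete}
Let $U\subset\Mg$ be a non-empty Zariski open substack, and let $X$ be $f^{-1}(U)$ or $p^{-1}(U)$. If $\G(X)\to\G(U)$ has a section, then $\pi_1(U)\to\Mod_g$ lifts to a homomorphism $\pi_1(U)\to\Gamma/\Pi^2$.
\end{lemma}
\begin{proof}
Let $Q_8=\{\pm1,\pm \mathbf i,\pm \mathbf j,\pm \mathbf k\}$ be the quaternion group. Through its conjugation action on $\Pi$, the group $\Gamma$ acts on the finite set $\Hom(\Pi,Q_8)$. Let $K$ be the kernel of this action. We claim that $K\cap\Pi\subset\Pi^2$.

Let $\gamma\in\Pi\setminus\Pi^2$. Some standard generator $c$ has odd exponent sum in $\gamma$. Choose a standard generator $c'$ from a different pair $\{a_i,b_i\}$. Send $c$ to $\mathbf i$, $c'$ to $\mathbf j$, and all other generators to $1$. This kills each $[a_i,b_i]$, so it defines $\varphi\colon\Pi\to Q_8$. Then $\varphi(\gamma)\in\{\pm \mathbf i,\pm \mathbf k\}$, so $\varphi(\gamma c'\gamma^{-1})=-\mathbf j\neq\varphi(c')$. Hence $\gamma\notin K$, as claimed.

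It follows that $N:=K\Pi^2$ is a normal subgroup of finite index in $\Gamma$ with $N\cap\Pi=\Pi^2$. With $F:=\Gamma/N$ and $\bar F:=\Gamma/N\Pi$, we therefore have
\[
\Gamma/\Pi^2=F\times_{\bar F}\Mod_g.
\]
For both choices of $X$, fact (c) gives a homomorphism $\pi_1(X)\to\Gamma/[\Pi,\Pi]\to F$ lying over $\pi_1(U)\to\Mod_g\to\bar F$. By Lemma \ref{lem:finite}, the map $\pi_1(U)\to \bar F$ lifts to $F$. Together with $\pi_1(U)\to\Mod_g$, this defines the required homomorphism to the fiber product.
\end{proof}

From now on $C$ is the genus $g$ curve $y^2=x^{2g+1}-x$. Let $A:=\Aut(C)\subset\Mod_g$, and let $\iota\in A$ be the hyperelliptic involution. It is central in $A$, and $A$ permutes the set of branch points $W=\{0,\infty\}\cup\mu_{2g}\subset\mathbb P^1$. For Theorem \ref{thm:split}, the next lemma is needed only with $\Lambda=A$ and $z=\iota$.

\begin{lemma}\label{lem:partition}
Let $\Lambda\to\Mod_g$ be a homomorphism with image $A$ which sends some central element $z\in\Lambda$ to $\iota$. Then it does not lift to $\Gamma/\Pi^2$.
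\end{lemma}
\begin{proof}
Let $\Delta\subset\Gamma$ be the preimage of $\langle\iota\rangle$. By fact (b), it is the fundamental group of $\mathbb P^1$ with a cone point of order $2$ at each point of $W$:
\[
\Delta=\Big\langle t_w\ (w\in W)\;\Big|\; t_w^2,\ \prod_w t_w\Big\rangle,
\qquad\text{so}\qquad
\Delta^{\mathrm{ab}}=\mathbb F_2^W/\langle(1,\dots,1)\rangle .
\]
Here $t_w$ is the half-turn about a point of $\HH$ above $w$. We view elements of $\Delta^{\mathrm{ab}}$ as unordered partitions $\{S,W\setminus S\}$. As $\Delta^{\mathrm{ab}}$ has exponent $2$, every element of $\Delta/\Pi^2$ determines such a partition. Since each $t_w$ maps to $\iota$, an element above $\iota$ determines a partition into two sets of odd size.

An element of $\Gamma$ above $a\in A$ conjugates $t_w$ to a half-turn about a point above $a(w)$, and this half-turn is conjugate to $t_{a(w)}$ in $\Delta$. So conjugation by that element acts on partitions as $a$ does.

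Suppose that $\sigma\colon\Lambda\to\Gamma/\Pi^2$ is a lift. Then $\sigma(z)\in\Delta/\Pi^2$ lies above $\iota$ and commutes with $\sigma(\Lambda)$, which maps onto $A$. We obtain an $A$-invariant partition of $W$ into two sets of odd size.

No such partition exists. The maps $x\mapsto e^{\pi i/g}x$ and $x\mapsto 1/x$ preserve $W$, so they are induced by elements of $A$. The first fixes $0$, so it preserves each of the two parts. It is transitive on $\mu_{2g}$, so $\mu_{2g}$ lies in one part. The other part has odd size, and is therefore $\{0\}$ or $\{\infty\}$. But the second map interchanges these two partitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By Lemma \ref{lem:discrete} with $U=\Mg$, a section would split $\Gamma/\Pi^2\to\Mod_g$. Restricting this splitting to $A$ contradicts Lemma \ref{lem:partition}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. An open substack $U$ need not contain $[C]$, but the following local statement, proved in the Appendix, supplies a substitute for $A$.

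\begin{proposition}\label{prop:local}
Let $U\subset\Mg$ be a non-empty Zariski open substack. For a suitable choice of base point, there are a homomorphism $\Lambda\to\pi_1(U)$ and a central element $z\in\Lambda$ such that the composite $\Lambda\to\Mod_g$ has image $A$ and sends $z$ to $\iota$.
\end{proposition}

\begin{corollary}[{cf.\ \cite[Corollary 6.6]{Xu25}}]\label{cor:open}
Let $g\geq2$ and let $U\subset\Mg$ be a non-empty Zariski open substack. Then neither $\G(f^{-1}(U))\to\G(U)$ nor $\G(p^{-1}(U))\to\G(U)$ has a section.
\end{corollary}
\begin{proof}
Otherwise, composing $\Lambda\to\pi_1(U)$ with the lift from Lemma \ref{lem:discrete} would contradict Lemma \ref{lem:partition}.
\end{proof}

\begin{remark}\hfill
\begin{enumerate}
\item Restriction to a finite subgroup is the usual way to see that the Birman sequence does not split \cite[Corollary 5.11]{FM12}. That argument uses that finite subgroups of $\Gamma$ are cyclic, and so does not apply to $\Pic^1$. The construction of $N$ is a finite version of the standard argument that profinite completion is left exact when the completed kernel has trivial center \cite{And74}.
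\item The odd partitions of $W$ correspond to the square roots of the hyperelliptic class in $\Pic^1(C)$. This torsor is well known in the arithmetic of hyperelliptic curves; see \cite{PS97} and \cite[Section 3]{CTSS26}.
\item For $g\geq 3$, the non-splitting of the discrete extension $\Gamma/\Pi^2\to\Mod_g$ also follows from the computation of $H^2(\Mod_g,H_1(C,\Z))\cong\Z/(2g-2)$ by Hain--Reed \cite[Theorem 24]{HR01}, which builds on work of Morita; see also \cite{Ma26}. Lemma \ref{lem:partition} does not use this computation.
\end{enumerate}
\end{remark}

\section{Appendix: Proof of Proposition \ref{prop:local}}
The element $z$ will be half of an orbit of a circle action near $[C]$. It plays the part that the loop around an exceptional divisor plays in \cite{LLSS23}, with a smooth hyperelliptic curve in place of a nodal one.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Choose an orbifold chart $[\mathbb B/A]\to\Mg$ centered at $[C]$, where $\mathbb B$ is a ball about $0$ in a unitary representation $V\cong\C^{3g-3}$ of $A$. Since $\Mg$ is irreducible, the complement of $U$ pulls back to a proper analytic subset of $\mathbb B$. After shrinking $\mathbb B$, some non-zero holomorphic function $h$ on $\mathbb B$ vanishes on this subset. Replacing $h$ by the product of its translates, we may assume that it is $A$-invariant.

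Let $V=V^+\oplus V^-$ be the eigenspace decomposition for $\iota$, and let $t\in\C^*$ act by
\[
t\star(v^++v^-):=t^2v^++tv^-.
\]
This action commutes with $A$ because $\iota$ is central, and $-1\in \C^*$ acts as $\iota$. Let $h_0$ be the non-zero term of lowest weight $d$ in the Taylor series of $h$. It is an $A$-invariant polynomial, and
\begin{equation}\label{eq:scale}
h(t\star v)=t^d\big(h_0(v)+O(|t|)\big)\qquad\text{as }t\to0,
\end{equation}
uniformly for $v$ in a compact subset of $V$.

The set $\Omega:=\{h_0\neq0\}\subset V$ is path-connected and stable under $A\times\C^*$. Fix $v\in\Omega$, join it to each point of $Av$ by a path in $\Omega$, and let $Y\subset \Omega$ be the union of all $(A\times S^1)$-translates of these paths. Then $Y$ is compact, path-connected and stable under $A\times S^1$. By \eqref{eq:scale}, after replacing $(Y,v)$ by $(\epsilon\star Y,\epsilon\star v)$ for a small $\epsilon>0$, the set $Y$ lies in $\mathbb B$ and $h$ has no zero on it. So the chart maps $[Y/A]$ into $U$. Put $\Lambda:=\pi_1([Y/A],v)$.

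Concretely, $\Lambda$ consists of the pairs $(a,\gamma)$ with $a\in A$ and $\gamma$ a homotopy class of paths in $Y$ from $v$ to $av$. The product is $(a,\gamma)(a',\gamma')=(aa',\gamma*a\gamma')$. Since $\mathbb B$ is simply connected, the composite $\Lambda\to\pi_1(U)\to\Mod_g$ is $(a,\gamma)\mapsto a$. Its image is $A$ because $Y$ is path-connected.

Finally, let $z:=(\iota,c)$, where $c(\theta)=e^{i\theta}\star v$ for $0\leq\theta\leq\pi$. For any $(a,\gamma)\in\Lambda$, the square $(\theta,s)\mapsto e^{i\theta}\star\gamma(s)$ lies in $Y$ and shows that $\gamma*ac$ is homotopic to $c*\iota\gamma$. Hence $(a,\gamma)z=z(a,\gamma)$, and $z$ is central.
\end{proof}

\end{document}
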